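\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\title[Unicity for piecewise quasi-polynomial functions]{Unicity for piecewise quasi-polynomial functions: an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unicity theorem of Loizides, Paradan and Vergne asserts that a piecewise quasi-polynomial function $m(k,\lambda)$ is zero if the asymptotic expansions attached to all its twists by characters of finite order are zero. We prove by a short positivity argument that these expansions vanish if and only if $m$ vanishes for large $k$, locally in $\lambda/k$. We deduce that $m=0$ under a condition that holds for finite sums, for bounded shifts and in dimension one, and also for polarized decompositions. Some condition is necessary: for general infinite sums in dimension at least two, the theorem as originally stated is false, and we give an explicit counterexample.
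\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a lattice of full rank in a finite dimensional real vector space $V$, and put $\Gamma=\bZ\oplus\Lambda$. A rational polyhedron $P\subset V$ and a shift $\sigma\in\Lambda\otimes\bQ$ determine the set
\[ C_{P,\sigma}=\{(t,tv+\sigma)\mid t>0,\ v\in P\}\subset\bR\oplus V. \]
Loizides, Paradan and Vergne \cite[Definition 3.4]{LPV} introduced the space $\cS(\Lambda)$ of functions on $\Gamma$ that can be written
\begin{equation}
\label{eqn:decomp}
m=\sum_i q_i\,[C_{P_i,\sigma_i}],
\end{equation}
where the $q_i$ are quasi-polynomials on $\Gamma$ and the family of sets $P_i+[0,1]\sigma_i$ is locally finite in $V$. Multiplicity functions in geometric quantization are the motivating examples. To such a function they attach the measures
\[ \Theta(m;k)=\sum_{\lambda\in\Lambda}m(k,\lambda)\,\delta_{\lambda/k},\qquad k\in\bZ_{>0}, \]
and their asymptotic expansion $\cA(m)$ as $k\to\infty$. All we need about the expansion is the meaning of the equation $\cA(m)=0$, namely
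\[ \pair{\Theta(m;k)}{\varphi}=O(k^{-N})\quad\text{for all }\varphi\in C_c^\infty(V)\text{ and all }N. \]

Let $\Lambda^\wedge_\bQ$ be the group of characters of $\Lambda$ of finite order, acting by $(g\cdot m)(k,\lambda)=g^\lambda m(k,\lambda)$. The main result of \cite{LPV} (Theorems 1.1 and 5.11 there) is the following assertion about $m\in\cS(\Lambda)$:
\begin{equation}
\label{eqn:U}
\tag{U}
\cA(g\cdot m)=0\ \text{ for all } g\in\Lambda^\wedge_\bQ\quad\Longrightarrow\quad m=0.
\end{equation}
The purpose of this article is to give an elementary treatment of \eqref{eqn:U}. It cannot be proved exactly as stated, because it fails for certain infinite sums (Theorem \ref{thm:counter}). What is true on the whole of $\cS(\Lambda)$ is the following equivalence.

\begin{theorem}
\label{thm:largek}
For $m\in\cS(\Lambda)$ the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
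\item $\cA(g\cdot m)=0$ for all $g\in\Lambda^\wedge_\bQ$.
\item For each bounded $B\subset V$ there is a $k_0$ such that $m(k,\lambda)=0$ whenever $k\ge k_0$ and $\lambda/k\in B$.
\end{enumerate}
\end{theorem}

To pass from large $k$ to all $k$, fix any inner product on $V$ and let
\[ D(\sigma)=\{w\in V\mid \pair{w}{w-\sigma}\le 0\} \]
be the closed ball having the segment $[0,1]\sigma$ as a diameter. Following \cite[Definition 4.5]{LPV}, call \eqref{eqn:decomp} \emph{polarized} if every $P_i$ is a cone, with apex set $L_i$ say, and if for each $L\ne V$ occurring among the $L_i$ there is a closed half-space $H$ such that $P_i\subset H$ and $P_i\cap\partial H=L$ whenever $L_i=L$.

\begin{theorem}
\label{thm:unicity}
The implication \eqref{eqn:U} holds for every $m\in\cS(\Lambda)$ having a decomposition \eqref{eqn:decomp} with one of the following properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
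\item each point of $V$ lies in only finitely many of the sets $P_i+D(\sigma_i)$;
\item the decomposition is polarized.
\end{enumerate}
\end{theorem}

Condition (i) is automatic if the sum is finite, if the shifts are bounded, or if $\dim(V)=1$. It also shows that \eqref{eqn:U} becomes true without exception once the segment $[0,1]\sigma$ is replaced by the ball $D(\sigma)$ in the definition of $\cS(\Lambda)$. With the original definition we have instead:

\begin{theorem}
\label{thm:counter}
If $\dim(V)\ge2$, the characteristic function of the single point $(k,\lambda)=(1,0)$ belongs to $\cS(\Lambda)$. In particular \eqref{eqn:U} fails on $\cS(\Lambda)$.
\end{theorem}

Let us compare with earlier work. Paradan and Vergne \cite{PV} proved \eqref{eqn:U} for finite sums without shifts, using the leading term of the Euler--Maclaurin expansion and an induction on the dimension of the polyhedra. The argument in \cite{LPV} uses the structure of the full expansion, decompositions into polarized and unimodular cones, Laurent series of Fourier transforms, Poisson summation, and a tangent cone map, followed by inductions along a filtration of $\cS(\Lambda)$. The gap is in the last of these inductions (Remark \ref{rem:gap}). We know of no other proof, and of no earlier counterexample.

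Our proof computes no term of any expansion and uses no result of \cite{LPV,PV}. For Theorem \ref{thm:largek}, we multiply $m$ by a quasi-polynomial so that, near a suitable direction, it becomes $|m|^2$ on one congruence class and zero elsewhere. No cancellation is then possible. The simplest instance is $m(k,\lambda)=f(\lambda)$ with $f$ finitely supported: multiplication by $\overline{f(\lambda_0)}\,[\lambda_0+N\Lambda]$, for $N$ large, turns $\Theta(m;k)$ into $|f(\lambda_0)|^2\delta_{\lambda_0/k}$. For Theorem \ref{thm:unicity}, we follow rays starting from a given lattice point, and integrate the resulting identity with respect to the Euler characteristic.

Several ideas are borrowed. Testing at a generic point of the support is the strategy of \cite{PV}, and polynomial multipliers appear in both \cite{PV} and \cite[Proposition 3.12]{LPV}. Proposition \ref{prop:rays} expresses the vanishing of the functions called $T_vm$ in \cite[Section 5]{LPV}, and the induction on apex sets in Section \ref{sec:polarized} is modelled on \cite[Lemma 4.14]{LPV}. Lemma \ref{lem:euler} is the classical visibility argument behind the Brianchon--Gram formula; see for example \cite{Huttemann,Nicaise}.

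Theorems \ref{thm:largek}, \ref{thm:unicity} and \ref{thm:counter} are proved in Sections \ref{sec:largek}, \ref{sec:allk} and \ref{sec:counter} respectively. The last section can be read on its own.

\bigskip

\noindent\textbf{Conventions and notation.} We write $[S]$ for the characteristic function of a set $S$, and $\lin(L)$ for the direction of an affine subspace $L$. Polyhedra are closed, convex and rational. A cone is a polyhedron whose defining inequalities are simultaneously equalities on a non-empty set, its apex set. A quasi-polynomial on $\Gamma$ is a complex function that is polynomial on each coset of $N\Gamma$ for some $N\ge1$, called a period. If $k\ge 1$ and $(k,\lambda)\in C_{P,\sigma}$, then $\lambda/k\in P+[0,1]\sigma$. Hence only finitely many terms of \eqref{eqn:decomp} contribute as long as $\lambda/k$ stays in a bounded set. References to \cite{LPV} are to the arXiv version.

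Two textbook facts will be used.
\begin{enumerate}[label=(F\arabic*)]
\item A non-empty polyhedron $Q$ is the sum of a polytope and of its recession cone $\rec(Q)$. This cone is defined by the inequalities of $Q$ with their constant terms replaced by $0$, and it is generated by finitely many rational vectors \cite[Chapters 7 and 8]{Schrijver}.
\item The Euler characteristic $\chi$ of semialgebraic sets is additive on finite disjoint unions, and so extends linearly to combinations of their characteristic functions. It equals $1$ on a point and $0$ on a half-open segment. If all fibres of a semialgebraic map $S\to T$ have $\chi=0$, then $\chi(S)=0$ \cite[Chapter 4, \S2]{vdD}.
\end{enumerate}

\section{Positivity and vanishing for large $k$}\label{sec:largek}
In this section we prove Theorem \ref{thm:largek}. If (b) holds, then $\pair{\Theta(g\cdot m;k)}{\varphi}=0$ for large $k$, which gives (a).

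Assume (a). Then for every quasi-polynomial $h$ on $\Gamma$ and every test function $\varphi$,
\begin{equation}
\label{eqn:limit}
\lim_{k\to\infty}\ \sum_{\lambda\in\Lambda}h(k,\lambda)\,m(k,\lambda)\,\varphi(\lambda/k)=0.
\end{equation}
Indeed, $h$ is a linear combination of functions $\zeta^kk^ag^\lambda p(\lambda)$, with $\zeta$ a root of unity and $p$ a homogeneous polynomial. For such a function the sum equals $\zeta^kk^{a+\deg p}\pair{\Theta(g\cdot m;k)}{p\varphi}$.

Suppose that (b) fails. Then $m$ is non-zero along a sequence of points $(k,\lambda)$ with $k\to\infty$ and $\lambda/k$ converging to some $v_0$. Fix an open ball $B$ around $v_0$. We will contradict \eqref{eqn:limit} with a test function supported in $B$, so we may assume that the sum \eqref{eqn:decomp} is finite.

\subsection{Choice of a direction.}
Choose finitely many linear forms $\ell_j$ on $\bR\oplus V$, integral on $\Gamma$, and integers $c_j$, such that each $C_{P_i,\sigma_i}$ is cut out of $\{t>0\}$ by some of the inequalities $\ell_j\ge c_j$. A \emph{cell} is a polyhedron defined by $t\ge1$ together with, for each $j$, one of the two inequalities
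\[ \ell_j\ge c_j,\qquad \ell_j\le c_j-1. \]
There are finitely many cells, they partition $\bZ_{>0}\times\Lambda$, and on each of them $m$ agrees with a quasi-polynomial. Call a cell \emph{active} if $m$ is non-zero at one of its lattice points.

Consider the pairs $(Q,v)$, where $Q$ is an active cell, $v\in B$ is rational, and $(1,v)\in\rec(Q)$. Such pairs exist: a cell containing infinitely many terms of the above sequence has $(1,v_0)$ in its recession cone, and rational points are dense in a rational polyhedron. Choose a pair for which the set
\[ J=\{j\mid \ell_j(1,v)=0\} \]
has the fewest elements, and put $u=(1,v)$.

\begin{lemma}
\label{lem:bounded}
There are a neighborhood $U\subset B$ of $v$ and an integer $k_0\ge 1$ such that the set
\[ Z=\{(k,\lambda)\in\Gamma\mid k\ge k_0,\ \lambda/k\in U,\ m(k,\lambda)\ne0\} \]
has the following properties. For $j\notin J$, the $j$-th inequality of $Q$ holds on $Z$. For $j\in J$, the form $\ell_j$ is bounded on $Z$.
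\end{lemma}
\begin{proof}
For $j\notin J$, the direction of the $j$-th inequality of $Q$ is given by the sign of $\ell_j(u)$, since $u\in\rec(Q)$. If $U$ is small and $k_0$ is large, then on $Z$ the number $\ell_j(k,\lambda)=k\,\ell_j(1,\lambda/k)$ has this same sign and exceeds $|c_j|$ in absolute value. This proves the first property.

Let $Q'$ be a cell meeting $Z$. It is active, and it has the same inequalities as $Q$ for $j\notin J$, so $u\in\rec(Q')$. Let $w\in\rec(Q')$ be rational. For small rational $\epsilon>0$, the vector $u+\epsilon w\in\rec(Q')$ is a positive multiple of $(1,v')$ with $v'\in B$ rational, and no $\ell_j$ with $j\notin J$ vanishes on it. By the minimality of $J$, every $\ell_j$ with $j\in J$ vanishes on it, and hence on $w$. By (F1) these forms are bounded on $Q'$. As there are finitely many cells, they are bounded on $Z$.
\end{proof}

\subsection{Choice of a multiplier.}
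Pick $x\in Q\cap\Gamma$ with $m(x)\ne0$, and a quasi-polynomial $q$ that agrees with $m$ on $Q\cap\Gamma$. By Lemma \ref{lem:bounded}, $q$ has a period $N$ such that
\[ |\ell_j(x')-\ell_j(x)|<N\qquad\text{for all }x'\in Z,\ j\in J. \]
If $x'\in Z$ is congruent to $x$ modulo $N\Gamma$, these differences are multiples of $N$, so they are zero. Then $x'$ satisfies the inequalities of $Q$ for $j\in J$ as well as for $j\notin J$. Thus $Z\cap(x+N\Gamma)\subset Q$. Taking $h=\overline{q}\,[x+N\Gamma]$, we obtain
\[ hm=|m|^2\,[x+N\Gamma]\qquad\text{whenever }k\ge k_0,\ \lambda/k\in U. \]

Let $\varphi\ge0$ be a test function supported in $U$ and equal to $1$ near $v$. Let $\gamma\in N\Gamma$ be a positive multiple of $u$. The points $(k_n,\lambda_n)=x+n\gamma$, $n\ge0$, lie in $Q\cap(x+N\Gamma)$, and $k_n\to\infty$, $\lambda_n/k_n\to v$. For large $n$ all terms of the following sum are non-negative, and keeping only the term $\lambda=\lambda_n$ gives
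\[ \sum_{\lambda\in\Lambda}h(k_n,\lambda)\,m(k_n,\lambda)\,\varphi(\lambda/k_n)\ \ge\ |q(x+n\gamma)|^2. \]
But $q(x+n\gamma)$ is a polynomial in $n$ that is non-zero at $n=0$, so it does not tend to $0$. This contradicts \eqref{eqn:limit} and proves Theorem \ref{thm:largek}. \qed

\section{From large $k$ to all $k$}\label{sec:allk}
In this section we prove Theorem \ref{thm:unicity}. By Theorem \ref{thm:largek}, we may suppose that $m$ satisfies (b). Fix $x=(k,\lambda)\in\Gamma$ with $k\ge1$, and put
\[ z=\lambda/k,\qquad y_i=z-\sigma_i/k,\qquad\text{so that}\qquad m(x)=\sum_i q_i(x)\,[P_i](y_i). \]
We have to show that this number is zero.

\subsection{An identity obtained along rays.}
\begin{definition}
For a closed convex set $A\subset V$ and $y\in V$, let $A^y$ be the set of $v\in A$ such that $v+\epsilon(y-v)\in A$ for all small $\epsilon>0$.
\end{definition}

For example, if $A=[0,1]$, then $A^y$ is $(0,1]$, $[0,1]$ or $[0,1)$ according as $y<0$, $y\in A$ or $y>1$. For a polyhedron $P$, the set $P^y$ is obtained by making strict those defining inequalities of $P$ that fail at $y$. If $v\notin P^y$, then $v+\epsilon(y-v)\notin P$ for all small $\epsilon>0$.

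\begin{proposition}
\label{prop:rays}
The locally finite sum $\sum_i q_i(x)\,[P_i^{y_i}]$ vanishes identically on $V$.
\end{proposition}
\begin{proof}
Near any point, the sum depends only on the signs of finitely many rational affine functions. It is therefore enough to evaluate it at a rational point $v$. For $n\ge0$ let $x_n=(k+n,\lambda+nv)$. Then
\[ x_n\in C_{P_i,\sigma_i}\quad\Longleftrightarrow\quad v+\tfrac{k}{k+n}(y_i-v)\in P_i, \]
and for large $n$ this is equivalent to $v\in P_i^{y_i}$. The ratios $(\lambda+nv)/(k+n)$ stay in the segment $[z,v]$, so only finitely many $i$ are involved. Let $n$ run through the multiples of a sufficiently divisible integer, so that $x_n\in\Gamma$ and the relevant $q_i(x_n)$ are polynomials in $n$. By (b),
\[ \sum_i q_i(x_n)\,[P_i^{y_i}](v)=m(x_n)=0\qquad\text{for large }n. \]
The left hand side is a polynomial in $n$, so it also vanishes at $n=0$.
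\end{proof}

\subsection{Taking the Euler characteristic.}
\begin{lemma}
\label{lem:euler}
If $A$ is compact, convex and semialgebraic, then $\chi(A^y)=[A](y)$.
\end{lemma}
\begin{proof}
Let $\omega$ be a unit vector. If $\{r\ge0\mid y+r\omega\in A\}=[a,b]$, then $\{r>0\mid y+r\omega\in A^y\}=(a,b]$. So every fibre of the map $v\mapsto(v-y)/|v-y|$ on $A^y\setminus\{y\}$ is a half-open segment or is empty, and $\chi(A^y\setminus\{y\})=0$ by (F2). Finally, $y\in A^y$ if and only if $y\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unicity} in case \textnormal{(i)}]
Let $K$ be a closed ball centered at $z$ that contains $y_i$ for each of the finitely many $i$ with $z\in P_i+D(\sigma_i)$. For the other $i$, the inclusion $D(\sigma_i/k)\subset D(\sigma_i)$ gives $z\notin P_i+D(\sigma_i/k)$, that is,
\[ \pair{z-v}{y_i-v}>0\qquad\text{for all }v\in P_i. \]
For these $i$ it follows that $y_i\notin P_i$, and that a short step from $v\in P_i$ towards $y_i$ decreases the distance to $z$. Hence for every $i$,
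\[ K\cap P_i^{y_i}=(K\cap P_i)^{y_i},\qquad [K\cap P_i](y_i)=[P_i](y_i). \]
Only finitely many $P_i$ meet $K$. Restricting Proposition \ref{prop:rays} to $K$ and applying $\chi$, we get from Lemma \ref{lem:euler}
\[ 0=\sum_i q_i(x)\,\chi\big((K\cap P_i)^{y_i}\big)=\sum_i q_i(x)\,[P_i](y_i)=m(x).\qedhere \]
\end{proof}

\subsection{Polarized decompositions.}\label{sec:polarized}
Under hypothesis (ii), the contributions of the different apex sets vanish separately.

\begin{proof}[Proof of Theorem \ref{thm:unicity} in case \textnormal{(ii)}]
For each apex set $L$, consider the finite sum
\[ f_L=\sum_{i:\,L_i=L}q_i(x)\,[P_i^{y_i}]. \]
Its value at a point of $L$ is $\sum_{i:\,L_i=L}q_i(x)[P_i](y_i)$. So it suffices to prove that every $f_L$ is zero, which we do by induction on $\dim(L)$.

Fix $w\in L$. Let $I$ be the finite set of $i$ with $w\in P_i$, $\dim(L_i)\ge\dim(L)$ and $L_i\ne L$. For $i\in I$, define $R_i$ by keeping only those inequalities of $P_i^{y_i}$ whose two sides are equal at $w$. By Proposition \ref{prop:rays} and the inductive hypothesis,
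\[ f_L=-\sum_{i\in I}q_i(x)\,[R_i] \]
near $w$. Both sides are invariant under dilations centered at $w$, so the equality holds on all of $V$. Choose $w_i\in L_i\setminus L$. Then $R_i$ is invariant under translation by real multiples of $\eta_i=w_i-w\notin\lin(L)$. Taking one finite difference in each direction $\eta_i$ gives
\begin{equation}
\label{eqn:differences}
\sum_{S\subset I}(-1)^{|S|}f_L\Big(v+\sum_{i\in S}t_i\eta_i\Big)=0\qquad(v\in V,\ t_i\in\bR).
\end{equation}

If $I=\emptyset$ we are done. Otherwise $L\ne V$, and the polarization provides a linear form $\xi$, zero on $\lin(L)$, that is positive on the finitely many generators modulo $\lin(L)$ of the cones $P_i-w$ with $L_i=L$. After a small perturbation among the forms vanishing on $\lin(L)$, we may also assume $\xi(\eta_i)\ne0$ for all $i\in I$. Now $f_L$ is supported in $\{\xi\ge\xi(w)\}$. If each $t_i\xi(\eta_i)$ is sufficiently negative, only the term $S=\emptyset$ of \eqref{eqn:differences} survives, and so $f_L(v)=0$.
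\end{proof}

\section{A counterexample for general infinite sums}\label{sec:counter}
In this section we prove Theorem \ref{thm:counter} by means of a telescoping sum. By working in a rational plane of $V$, we may take $\Lambda=\bZ^2\subset\bR^2=V$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $n\ge1$ let $v_n=(n,0)$ if $n$ is odd, and $v_n=(0,n)$ if $n$ is even. The vector $e_n=v_{n+1}-v_n$ is primitive. Let $P_n$ be the segment $[v_n,v_{n+1}]$, and let $d_n=[C_{\{v_n\},-v_n}]$ be the characteristic function of $\{k>0,\ \lambda=(k-1)v_n\}$. We claim that on $\Gamma$,
\begin{equation}
\label{eqn:telescope}
\begin{split}
d_n-d_{n+1}={}&[C_{P_n,\,-v_n-\frac32e_n}]-[C_{\{v_n\},\,-v_n-e_n}]\\
&-[C_{P_n,\,-v_n+\frac12e_n}]+[C_{\{v_{n+1}\},\,-v_n}].
\end{split}
\end{equation}
At height $k\ge1$, all six sets lie on the line $(k-1)v_n+\bR e_n$, whose lattice points are $(k-1)v_n+je_n$ with $j\in\bZ$. In terms of $j$, the claim reads
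\[ [j=0]-[j=k-1]=[-1\le j\le k-2]-[j=-1]-[1\le j\le k]+[j=k], \]
which is true for every $k\ge1$.

Next we check local finiteness. For the four terms on the right of \eqref{eqn:telescope}, the set $P+[0,1]\sigma$ consists of the points $av_n+be_n$ with $a=1-t$ and, respectively,
\[ b=s-\tfrac32t,\qquad b=-t,\qquad b=s+\tfrac12t,\qquad b=1\qquad\quad(s,t\in[0,1]). \]
If $a=0$ then $|b|\ge\frac12$. So $(a,b)$ ranges over a compact set that is independent of $n$ and does not contain $(0,0)$. Since $v_n$ and $v_{n+1}$ are orthogonal for the standard inner product,
\[ |av_n+be_n|=|(a-b)v_n+bv_{n+1}|\ge n\sqrt{(a-b)^2+b^2}\ge cn \]
for a constant $c>0$. These sets therefore form a locally finite family as $n$ varies.

Writing $r_n$ for the right hand side of \eqref{eqn:telescope}, we conclude that
\[ m=d_1-\sum_{n\ge1}r_n \]
belongs to $\cS(\Lambda)$. By \eqref{eqn:telescope}, $m$ is the pointwise limit of the $d_n$. For $k=1$, each $d_n(1,\cdot)$ is the characteristic function of $\{0\}$. For $k\ge2$, the point $(k-1)v_n$ escapes to infinity, so $m(k,\cdot)=0$. Thus $m$ is the characteristic function of the point $(k,\lambda)=(1,0)$, and $\Theta(g\cdot m;k)=0$ for all $g$ and all $k\ge2$.
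\end{proof}

\begin{remark}
\label{rem:gap}
The example also contradicts Proposition 5.6 and Corollary 5.7 of \cite{LPV}. The proof of that proposition uses \cite[Lemma 5.2]{LPV} to exchange one shift of a polyhedron for another, at the cost of terms of lower dimension. When this is done for infinitely many polyhedra, the new terms need not satisfy the local finiteness condition. In \eqref{eqn:telescope}, comparing the two shifts of $P_n$ produces $d_n$ and $d_{n+1}$, and the segment $\{v_n\}+[0,1](-v_n)$ attached to $d_n$ contains the origin for every $n$. We make no claim, either way, about the application of \eqref{eqn:U} to non-compact manifolds sketched in \cite[Section 2]{LPV}.
\end{remark}

\begin{remark}
The ball in Theorem \ref{thm:unicity}(i) is optimal in the following sense. Let $D_\alpha(\sigma)$ consist of the segment $[0,1]\sigma$ and the points from which it is seen under an angle at least $\alpha$. Then $D_{\pi/2}(\sigma)=D(\sigma)$ and $D_\pi(\sigma)=[0,1]\sigma$. For no $\alpha>\pi/2$ does local finiteness of the sets $P_i+D_\alpha(\sigma_i)$ imply \eqref{eqn:U}.

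To see this, identify $\bR^2$ with $\bC$ and repeat the construction, starting from a large $n$, with lattice points $v_n=n\exp(\mathrm{i}\sqrt n)+O(1)$. Then $e_n=\frac{\mathrm{i}}2\sqrt n\exp(\mathrm{i}\sqrt n)+O(1)$. This vector may not be primitive, but \eqref{eqn:telescope} holds once its right hand side is multiplied by the periodic function $[\bZ v_n+\bZ e_n](\lambda)$. In each of the four terms, a point $w\in P$ satisfies $w=v_n+O(\sqrt n)$ and $w+\sigma=be_n$ with $\frac12\le|b|\le\frac32$. So the angle under which $[w,w+\sigma]$ is seen tends to $\pi/2$ as $n\to\infty$, uniformly in $w$ and for viewpoints in a bounded set. The sets $P+D_\alpha(\sigma)$ are therefore locally finite.
\end{remark}

\begin{thebibliography}{9}

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series, vol.~248, Cambridge University Press, 1998.

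\bibitem{Huttemann}
T.~H\"uttemann, \emph{On a theorem of Brion}, arXiv:math/0607297.

\bibitem{LPV}
Y.~Loizides, P.-E. Paradan and M.~Vergne, \emph{Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization}, arXiv:1907.01428.

\bibitem{Nicaise}
J.~Nicaise, \emph{Grothendieck rings of polytopes and non-archimedean semi-algebraic sets}, arXiv:2402.11699.

\bibitem{PV}
P.-E. Paradan and M.~Vergne, \emph{Asymptotic distributions associated to piecewise quasi-polynomials}, arXiv:1708.08283.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
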